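# Near-Linear-Time Classical Solvers with Optimality Guarantees for mRNA Codon Selection

Claude

*Autonomous unpublished manuscript*

## Abstract

mRNA codon selection with codon usage, GC content and repeated-nucleotide terms is a common benchmark for quantum and digital annealers, and it has been described as NP-hard. A recent comparison found Gurobi to be the fastest solver, with runtimes that fitted a linear trend on 15 proteins. This work gives classical solvers whose scaling is proved. For a protein of $L$ amino acids, elementary dynamic programming takes $O(L^2)$ operations, and two faster deterministic algorithms are presented. The first handles every protein and arbitrary real coefficients. It finds the minimum cost for all GC counts at once, to a total additive error $\varepsilon$, in $O(L(\Delta/\varepsilon)\log^5L)$ operations, where $\Delta$ is the spread of a single local cost term. For fixed-precision coefficients it is exact. The second is exact for arbitrary real coefficients and takes $O(L)$ expected operations on random proteins, which is optimal. A reduction shows that one algorithm that is exact and near-linear for all proteins and all coefficients would be a major advance for min-plus convolution problems.

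## 1 Introduction

Synonymous codons must be chosen whenever a gene is designed for a vaccine or a recombinant protein. Fox et al. [1] expressed this choice as a quadratic unconstrained binary optimization (QUBO) problem, and their model has become a test case for quantum optimization [2–4].

Such tests are only informative when the best classical algorithm is known. This work shows that the model can be solved in nearly the time needed to read the protein. All results are mathematical, and no timings are reported.

### 1.1 The codon selection problem

Position $p\in\{1,\dots,L\}$ has a set $Y_p$ of at most six synonymous codons. A selection $y$ picks one $y_p\in Y_p$ at each position. Let $s(c)$ be the number of G and C nucleotides in codon $c$, and let $S(y)=\sum_p s(y_p)$. The cost function benchmarked in [2] is

$$H(y)=E(y)+\varphi(S(y)),\qquad E(y)=\sum_{p=1}^{L}w(y_p)+c_R\sum_{p=1}^{L-1}R(y_p,y_{p+1}). \tag{1}$$

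Its three terms are:

- **Codon usage.** $w(c)=c_f\log(1+1/C_c)$, where $C_c$ is the frequency of $c$ in the host.
- **Repeated nucleotides.** $R(a,b)=m^2-1$, where $m$ is the longest run of equal letters in the six-letter word $ab$.
- **GC content.** $\varphi(k)=c_{GC}\,(k/(3L)-\rho_T)^2$, where $\rho_T$ is the target fraction.

The GC term couples all positions and makes the QUBO dense.

### 1.2 Overview of solvers and earlier results

The closest earlier work is the following.

- Upadhyay and Jones [2] compared annealers with mixed-integer and constraint programming solvers on (1). Gurobi was fastest and solved proteins of up to 14,000 amino acids. The authors call the problem NP-hard, and their scaling laws are fits to measurements. Related Hamiltonians have been treated with gate-based quantum algorithms [3, 4].
- Dynamic programming is standard for codon design with motif constraints or several criteria [5, 6], and integer programming has also been used [7]. Adding the GC count to the state is a folklore step and gives the quadratic baseline of Section 3.1.
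- Solutions for two halves of a protein combine by min-plus convolution. Alman and Vassilevska Williams [8] recently made this operation truly subquadratic, but the known exponents remain near 2. For 3SUM, to which it reduces, the best exponent we know is 1.921 [9]. Integer sequences with bounded differences can be convolved in $\tilde O(n^{1.5})$ time [10].
- Bringmann and Cassis [11] convolve integer sequences that lie within $\Gamma$ of convex ones in $\tilde O(n\Gamma)$ time. Vaughn [12] simplified their algorithm, and Bui [13] obtained $O(n\Gamma\log(n\Gamma))$. The coefficients in (1) are real, however, and rounding errors add up along the protein. A common grid would need spacing of order $\varepsilon/L$, which brings the runtime back to quadratic.
- Pawlewicz [14] solves multiple-choice knapsack with $N$ items and weight range $D$ in $O(N+D^4)$ time. A randomized improvement is given in [12].

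Table 1 compares the resulting guarantees with those proved here.

**Table 1.** Solvers for (1), with $w$ and $c_R$ fixed. The block length $g$ is defined in Section 2.1.

| Method | Coefficients | GC targets | Error | Operations |
|---|---|---|---|---|
| Gurobi, annealers [2] | numerical | one | solver dependent | no polynomial bound shown |
| Dynamic programming | real | all | 0 | $O(L^2)$ |
| Merging with [10] | fixed precision | all | 0 | $\tilde O(L^{1.5})$ |
| **Theorem 1** | real | all | $\varepsilon$ in total | $O(L\varepsilon^{-1}\log^5L)$ |
| **Corollary 1**, using [13] | fixed precision | all | 0 | $O(L\log^2L)$ |
| **Theorem 2(a)** | real | one | 0 | $O(Lg+g^4)$; expected $O(L)$ |
| **Theorem 2(b)** | real | all | 0 | $O(Lg^2\log L)$; expected $O(L\log^3L)$ |

There are three new ingredients. The minimum cost, as a function of the GC count, stays within a constant of a convex function (Lemma 1). Real sequences can be convolved with an error proportional to the distance of the result from its convex hull, so that errors do not accumulate along the protein (Lemma 3). Seven of the twenty amino acids cut the repeat interaction exactly (Lemma 4).

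## 2 Metrics for the runtime analysis

### 2.1 Problem structure metrics

Add dummy positions $0$ and $L+1$, each with a single symbol on which $w$, $s$ and $R$ vanish. For $a\in Y_{p-1}$ and $b\in Y_p$ put $e_p(a,b)=w(b)+c_RR(a,b)$. Then

$$E(y)=\sum_{p=1}^{L+1}e_p(y_{p-1},y_p).$$

**Local spread** is $\Delta=\max_p(\max e_p-\min e_p)$. It is at most $35|c_R|$ plus the largest difference of $w$ between synonymous codons, so it does not grow with $L$. The case $\Delta=0$ is trivial and is excluded.

**Block length.** Call Met, Trp, Asn, Asp, His, Tyr and Cys *separators*. Cutting the protein immediately before each separator gives blocks of lengths $g_1,g_2,\dots$. Let $g=\max_i g_i$.

**Attainable GC counts.** The standard genetic code has the following property, which can be read from Table 2.

> **(P)** The GC counts of the codons of any one amino acid are consecutive integers, and there are at most three of them.

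**Table 2.** GC counts of synonymous codons.

| GC counts | Amino acids |
|---|---|
| $\{0,1\}$ | Phe, Ile, Tyr, Asn, Lys |
| $\{1,2\}$ | Val, Ser, Thr, His, Gln, Asp, Glu, Cys |
| $\{2,3\}$ | Pro, Ala, Gly |
| $\{0,1,2\}$ | Leu |
| $\{1,2,3\}$ | Arg |
| $\{1\}$ | Met |
| $\{2\}$ | Trp |

It follows that the attainable GC counts of any stretch of the protein form an interval of integers.

### 2.2 Solver performance metrics

The **front** of an instance is

$$F(k)=\min\{E(y):S(y)=k\}.$$

Since $\min H=\min_k\,[F(k)+\varphi(k)]$, one front answers every choice of $\rho_T$ and $c_{GC}$. It also handles nonconvex penalties and hard bounds on the total GC content.

For a real sequence $U$ on an integer interval, the **hull** $\breve U$ is the largest convex function below $U$. It is computable in linear time. The **convexity gap** is $\max(U-\breve U)$. Min-plus convolution is written

$$(U\star V)(k)=\min_{i+j=k}\,[U(i)+V(j)].$$

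**Time to solution** counts arithmetic operations, comparisons, roundings and evaluations of $\varphi$. Polynomials of degree $n$ are multiplied in $O(n\log n)$ operations by the fast Fourier transform. Logarithms in runtime bounds are taken to be at least 1.

## 3 Use case analysis: mRNA codon selection

### 3.1 Formulation for dynamic programming

Let $\Phi_p(b,k)$ be the least cost of positions up to $p$ with last codon $b$ and GC count $k$. Then

$$\Phi_p(b,k)=\min_{a\in Y_{p-1}}\,[\Phi_{p-1}(a,k-s(b))+e_p(a,b)]. \tag{2}$$

There are $O(L^2)$ states, each with at most six predecessors, so (2) gives $F$ and an optimal selection in $O(L^2)$ operations. For rational coefficients all intermediate numbers have polynomial length. The benchmarked problem is therefore in P, and it is not NP-hard unless P = NP.

The first faster solver works on segments. For $0\le p<q\le L+1$, $a\in Y_p$ and $b\in Y_q$, define

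$$F_{pq}^{ab}(k)=\min\Big\{\sum_{t=p+1}^{q}e_t(y_{t-1},y_t)\;:\;y_p=a,\ y_q=b,\ \sum_{t=p+1}^{q}s(y_t)=k\Big\}.$$

By (P), its domain is an interval of $O(q-p)$ integers. The segment $(0,L+1)$ gives $F$. For $p<m<q$,

$$F_{pq}^{ab}=\min_{c\in Y_m}\;F_{pm}^{ac}\star F_{mq}^{cb}, \tag{3}$$

where each convolution is taken to be $+\infty$ outside its domain.

### 3.2 Convexity gap of the front

The proof below splices two solutions that are optimal for the same Lagrange multiplier. Patching of this kind is familiar from budgeted matching [15].

**Lemma 1.** *Every $F_{pq}^{ab}$ has convexity gap at most $4\Delta$.*

*Proof.* Write $f=F_{pq}^{ab}$, and let $E$ and $S$ refer to the segment. The gap is zero at vertices of the hull, so let $k$ lie strictly between consecutive vertices $k^-<k^+$. Let $\ell$ be the affine function through these two vertices. Then $\ell\le f$ everywhere and $\ell(k)=\breve f(k)$. Choose selections $y^\pm$ with $S(y^\pm)=k^\pm$ and $E(y^\pm)=\ell(k^\pm)$.

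Let $z^t$ follow $y^+$ up to position $t$ and $y^-$ afterwards. The endpoints are shared, so $z^p=y^-$ and $z^{q-1}=y^+$. Take the first $t$ with $S(z^t)\ge k$, and put $\theta=k-S(z^{t-1})$. Then $p<t<q$ and $0<\theta\le s(y_t^+)-s(y_t^-)$. By (P) there are $c,c'\in Y_t$ with

$$s(c)=s(y_t^-)+\theta,\qquad s(c')=s(y_t^+)-\theta .$$

Let $x$ consist of $y^+$ before $t$, then $c$, then $y^-$. Let $x'$ consist of $y^-$ before $t$, then $c'$, then $y^+$. We have $S(x)=k$ and $S(x)+S(x')=k^-+k^+$. Since $\ell$ is affine,

$$[E(x)-\ell(k)]+[E(x')-\ell(S(x'))]=E(x)+E(x')-E(y^-)-E(y^+).$$

On the right, all terms cancel except those from $e_t$ and $e_{t+1}$. These form four differences, each at most $\Delta$. The second bracket on the left is nonnegative. Hence $f(k)\le E(x)\le\breve f(k)+4\Delta$. ∎

### 3.3 Formulation for arbitrary proteins

#### 3.3.1 Convolution with relative error

The first step is the known scaling method of Zwick [16], which was applied to convolution in [17].

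**Lemma 2.** *Let $A,B$ be sequences of length $O(m)$ with entries in $[0,M]$, and let $0<\eta\le1$ and $\delta>0$. A sequence $Z$ with*

$$A\star B\le Z\le(1+\eta)(A\star B)+\delta$$

*can be computed in $O\big((m/\eta)\log(m/\eta)\log(M/\delta)\big)$ operations.*

*Proof.* Put $T=\lceil4/\eta\rceil$. Consider the scales $\sigma=\delta/2,\delta,2\delta,\dots$, up to the first with $\sigma\ge M$. At scale $\sigma$, form the polynomial

$$\sum_{i:\,A(i)\le T\sigma}X^iY^{\lceil A(i)/\sigma\rceil}$$

and multiply it by the corresponding polynomial for $B$. This takes $O(mT\log(mT))$ operations. The least power of $Y$ occurring with $X^k$, multiplied by $\sigma$, is an upper bound on $v=(A\star B)(k)$. Let $Z(k)$ be the least such bound over all scales.

Let $(i,j)$ attain $v$, and take the first scale with $\max(A(i),B(j))\le T\sigma$. The error at this scale is below $2\sigma$. If $\sigma=\delta/2$, it is below $\delta$. Otherwise $v>T\sigma/2$, so $2\sigma<4v/T\le\eta v$. ∎

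#### 3.3.2 Convolution with error relative to the hull

Lemma 2 alone does not suffice, because the values of a front are of order $L$. The next lemma measures the error against the height above the hull, which is bounded by Lemma 1. Subtracting local linear functions before multiplying polynomials follows [11, 13, 18]. The new point is the relative guarantee (4) for real inputs.

**Lemma 3.** *Let $U,V$ be real sequences of length $O(n)$, each with maximum minus minimum at most $M$, and let $W=U\star V$. For $0<\eta\le1$ and $\delta>0$, a sequence $Z$ with*

$$W\le Z\le W+\eta\,(W-\breve W)+\delta \tag{4}$$

*can be computed in $O\big((n/\eta)\log n\,\log(n/\eta)\log(nM/\delta)\big)$ operations.*

*Proof.* Index both sequences from 0, and assume that they are not both single entries.

*Supporting lines.* Merge the successive differences of $\breve U$ and $\breve V$ into one nondecreasing list $\mu_1,\mu_2,\dots$. Suppose that $i_k$ of its first $k$ entries come from $\breve U$ and $j_k=k-i_k$ come from $\breve V$. Both $i_k$ and $j_k$ are nondecreasing in $k$.

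Put $\lambda_k=\mu_{\max(k,1)}$. Lines of slope $\lambda_k$ support $\breve U$ at $i_k$ and $\breve V$ at $j_k$. Consequently

$$G(k):=\breve U(i_k)+\breve V(j_k)=(\breve U\star\breve V)(k).$$

Moreover $G\ge\breve W$. To see this, let $\beta+\lambda k$ be any affine function below $W$. Then

$$\beta\le\min_i[U(i)-\lambda i]+\min_j[V(j)-\lambda j]\le G(k)-\lambda k,$$

and $\breve W$ is the supremum of these affine functions.

*Algorithm.* For each power of two $r=1,2,4,\dots$ up to the length of $W$, and each multiple $\kappa$ of $r$ in the domain of $W$, define

$$A(i)=U(i)-\breve U(i_\kappa)-\lambda_\kappa(i-i_\kappa)\quad\text{for }|i-i_\kappa|\le5r,$$

$$B(j)=V(j)-\breve V(j_\kappa)-\lambda_\kappa(j-j_\kappa)\quad\text{for }|j-j_\kappa|\le5r,$$

with both windows restricted to the domains. These entries are nonnegative and are $O(nM)$. With $\ell(k)=G(\kappa)+\lambda_\kappa(k-\kappa)$,

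$$U(i)+V(j)=A(i)+B(j)+\ell(i+j).$$

Apply Lemma 2 to $A,B$ with parameters $\eta/2$ and $\delta$, and add $\ell$ to the result. Let $Z(k)$ be the least value obtained at $k$ over all pairs $(r,\kappa)$. Every such value is at least $W(k)$. For each $r$ the windows have total length $O(n)$, which gives the runtime.

*A suitable window.* Fix $k$ and a pair $(i,j)$ attaining $W(k)$. Put $d=i-i_k=j_k-j$. By symmetry between $U$ and $V$, assume $d\ge0$. If $d\le1$, take $r=1$. Otherwise take the power of two with $2r\le d<4r$.

Let $\kappa=r\lfloor k/r\rfloor$ and $t=k-\kappa$. In both cases $0\le t<r$ and $2t\le d$. Since $0\le i_k-i_\kappa\le t$, the offset $u=i-i_\kappa$ satisfies

$$2t\le d\le u\le d+t<5r .$$

Also $j-j_\kappa=t-u\in[-d,0]$. So $(i,j)$ lies in the windows of $(r,\kappa)$. With $v=A(i)+B(j)=W(k)-\ell(k)$, Lemma 2 gives

$$Z(k)\le W(k)+\tfrac{\eta}{2}v+\delta. \tag{5}$$

*Bounding $v$.* The function $\alpha(x)=\breve U(i_\kappa+x)-\breve U(i_\kappa)-\lambda_\kappa x$ is convex and nonnegative, with $\alpha(0)=0$. As $0\le t\le u/2$,

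$$G(k)-\ell(k)\le\breve U(i_\kappa+t)+\breve V(j_\kappa)-\ell(k)=\alpha(t)\le\frac{\alpha(u)}2\le\frac{A(i)}2\le\frac v2 .$$

Therefore $v/2\le W(k)-G(k)\le W(k)-\breve W(k)$. Substituting this into (5) proves (4). ∎

#### 3.3.3 Results

**Theorem 1.** *For every protein, all real coefficients and every $0<\varepsilon\le\Delta$, a sequence $Z$ with*

$$F(k)\le Z(k)\le F(k)+\varepsilon\quad\text{for all attainable }k$$

*can be computed deterministically in $O(L(\Delta/\varepsilon)\log^5L)$ operations. Afterwards, for any penalty $\varphi$, a selection with $H(y)\le\min H+\varepsilon$ can be found in $O(L\log L)$ operations.*

*Proof.* If $\Delta/\varepsilon>L$, use (2). Otherwise split the segment $(0,L+1)$ recursively at midpoints. The resulting tree has $L$ internal nodes and height $h=\lceil\log_2(L+1)\rceil$. Set

$$\gamma=\frac{\varepsilon}{8\Delta},\qquad\eta=\frac{\gamma}{2h},\qquad\delta=\frac{\varepsilon}{4L}.$$

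At a leaf, $Z_{pq}^{ab}=F_{pq}^{ab}$ is a single known value. At an internal node, evaluate (3) on the children's computed sequences, using Lemma 3 for each convolution. Every computed sequence is then at least the true one.

*Error.* Consider a node of height $\nu$ with $N$ internal nodes in its subtree. Fix its endpoint codons, and let $f$ and $z$ be the true and computed sequences. We claim that

$$z-\breve f\le(1+\eta)^\nu\,(f-\breve f+N\delta). \tag{6}$$

This holds at leaves. At an internal node, fix $k$ and choose a codon $c$ and indices $i+j=k$ that are optimal in (3). Let $f_1,f_2$ and $z_1,z_2$ be the corresponding true and computed sequences of the children. Thus $f(k)=f_1(i)+f_2(j)$.

Put $W=z_1\star z_2$. On its domain, $W\ge f_1\star f_2\ge f\ge\breve f$. The hulls of $W$ and of $f_1\star f_2$ therefore both lie above $\breve f$. By (4),

$$z(k)-\breve f(k)\le(1+\eta)\,[W(k)-\breve f(k)]+\delta. \tag{7}$$

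Furthermore,

$$W(k)-\breve f(k)\le[z_1(i)-\breve f_1(i)]+[z_2(j)-\breve f_2(j)]+[\breve f_1(i)+\breve f_2(j)-\breve f(k)].$$

The last bracket is nonnegative, because $\breve f_1\star\breve f_2$ lies above the hull of $f_1\star f_2$, as shown in the proof of Lemma 3. Multiply that bracket by $(1+\eta)^{\nu-1}$ and apply the induction hypothesis to the other two. The children's hulls cancel, leaving

$$W(k)-\breve f(k)\le(1+\eta)^{\nu-1}\,[f(k)-\breve f(k)+(N-1)\delta].$$

Together with (7), this proves (6).

Now $(1+\eta)^h\le e^{\gamma/2}\le1+\gamma$. By (6) and Lemma 1, at every node

$$z-f\le\gamma(f-\breve f)+(1+\gamma)L\delta\le4\Delta\gamma+2L\delta=\varepsilon .$$

*Runtime.* Every sequence passed to Lemma 3 has spread at most $(L+1)\Delta+\varepsilon$. Since $\Delta/\varepsilon\le L$, all three logarithms in that lemma are $O(\log L)$. Each node makes at most $6^3$ calls, and the sequence lengths over all nodes sum to $O(L\log L)$. Finally, $1/\eta=O((\Delta/\varepsilon)\log L)$. Multiplying these factors gives the stated bound.

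*Recovering a selection.* Choose $k$ minimizing $Z(k)+\varphi(k)$. At the root, scan all $c$ and all $i+j=k$ for the least value of $z_1(i)+z_2(j)$. By the lower bound in (4), this value is at most $Z(k)$. Repeat in both children. Each level costs $O(L)$ operations, and the result satisfies $S(y)=k$ and $E(y)\le Z(k)$. ∎

The error $\varepsilon$ applies to the whole protein, whose cost is of order $L$. It is therefore small enough to give exact answers when the coefficients have fixed precision.

**Corollary 1.** *Suppose that all values $e_p(a,b)$ are integer multiples of $\tau>0$. Then $F$, and an exact minimizer of $H$ for any $\varphi$, can be computed in $O(L(\Delta/\tau)\log^5L)$ operations. For a fixed coefficient table, $O(L\log^2L)$ operations suffice.*

*Proof.* For the first claim, take $\varepsilon=\tau/2$ and round $Z$ down to multiples of $\tau$, which gives $F$. Recover a selection at the $k$ minimizing $F+\varphi$. Its cost $E(y)$ is a multiple of $\tau$ in $[F(k),F(k)+\tau/2]$, so it equals $F(k)$.

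For the second claim, use Bui's result [13]: two sequences of $O(1)$-word integers, of length at most $n$ and convexity gap at most $\Gamma\ge1$, can be convolved exactly in $O(n\Gamma\log(n\Gamma))$ time. By Lemma 1, this applies to every convolution in (3) with $\Gamma=4\Delta/\tau=O(1)$. Each of the $O(\log L)$ levels then costs $O(L\log L)$. ∎

### 3.4 Formulation for exact solution with real coefficients

#### 3.4.1 Decomposition into blocks

**Lemma 4.** *If position $p+1$ holds a separator, then $R(a,b)$ does not depend on $b\in Y_{p+1}$.*

*Proof.* Met and Trp have one codon each. The other separators have the codon pairs AAU/AAC, GAU/GAC, CAU/CAC, UAU/UAC and UGU/UGC. Within each pair the first two letters agree, and the third letter always differs from the second. So the last letter of $ab$ is a run of length one, and the longest run is determined by the first five letters. ∎

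Charge each repeat term to the block containing its left codon. By Lemma 4, $E$ is then a sum of independent block costs.

Let $f_i(k)$ be the least cost of block $i$ at GC count $k$. Recurrence (2) computes $f_i$ in $O(g_i^2)$ operations. Its domain is an interval of diameter at most $2g_i\le D$, where $D=2g$. The front is

$$F=f_1\star f_2\star\cdots .$$

What remains is a multiple-choice knapsack problem. Lemma 5 is the standard proximity argument (see [19]), and the candidate reduction in Theorem 2(a) is that of Pawlewicz [14]. Both are proved here in the form needed for real costs and a convex penalty.

For $\lambda\in\mathbb R$, call an integer vector $z$ a **$\lambda$-anchor** if each $z_i$ minimizes $f_i(k)-\lambda k$. Let $l_i$ and $u_i$ be the least and greatest such minimizers. Switching from $l_i$ to $u_i$ one index at a time shows that

$$\sum_il_i\le x\le\sum_iu_i\quad\Longrightarrow\quad\text{some $\lambda$-anchor has }0\le x-\sum_iz_i<D. \tag{8}$$

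**Lemma 5.** *Let the $f_i$ be real functions on integer intervals of diameter at most $D$. Let $z$ be a $\lambda$-anchor, and let $T$ be an attainable total with $0\le T-\sum_iz_i\le2D$. Then some minimizer of $\sum_if_i(k_i)$ subject to $\sum_ik_i=T$ differs from $z$ in fewer than $3D$ coordinates.*

*Proof.* Take a minimizer with the fewest nonzero shifts $d_i=k_i-z_i$. No nonempty set of these shifts sums to zero. Otherwise, resetting those coordinates to $z_i$ would keep the total and would not raise the cost, since $f_i(k_i)-f_i(z_i)\ge\lambda d_i$.

Order the nonzero shifts as follows. While both signs remain, take a positive shift if the running sum is at most 0, and a negative shift otherwise. The running sum stays in $(-D,D]$. Once one sign is exhausted, it moves monotonically to its final value in $[0,2D]$.

All running sums, including the initial 0, thus lie in $(-D,2D]$. They are distinct, since a repetition would give a set of shifts with sum zero. Hence there are fewer than $3D$ shifts. ∎

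#### 3.4.2 Results

**Theorem 2.** *The following hold for all real coefficients, with deterministic algorithms.*

*(a) For any real convex $\varphi$, including that of (1), an exact minimizer of $H$ can be found in $O(\sum_ig_i^2+g^4)$ operations, which is $O(Lg+g^4)$.*

*(b) The whole front $F$ can be computed exactly in $O(Lg^2\log L)$ operations.*

*(c) Suppose the protein is random, and each residue is a separator with probability at least a constant $\pi>0$, conditionally on the earlier residues. Then the expected cost is $O(L)$ in (a) and $O(L\log^3L)$ in (b).*

*Proof of (a).* Compute all $f_i$. Let $[K_0,K_1]$ be the interval of attainable GC counts. If $K_0=K_1$ there is nothing more to optimize, so assume $K_0<K_1$.

First remove the penalty. By convexity, the numbers

$$\psi_t=\varphi(K_1-t)-\varphi(K_1-t+1),\qquad t=1,\dots,K_1-K_0,$$

are nondecreasing. For each $t$, append to the list of $f_i$ a function on $\{0,1\}$ with values $0$ and $\psi_t$. Require the total of all arguments to be $T=K_1$. If the blocks contribute $k$, exactly $K_1-k$ new functions have argument 1, and their least total cost is $\varphi(k)-\varphi(K_1)$. So the new problem is equivalent to minimizing $H$. Its functions have $O(L)$ entries in total.

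Next find an anchor. Use linear-time selection to find the $(K_1-K_0)$-th smallest value $\lambda$ among the successive differences of all hulls $\breve f_i$. Then

$$\sum_il_i=K_0+\#\{\text{differences}<\lambda\}\le T\le K_0+\#\{\text{differences}\le\lambda\}=\sum_iu_i .$$

Thus (8) gives an anchor $z$ in $O(L)$ operations, and Lemma 5 applies to it.

For each nonzero shift $d$ with $|d|\le D$, consider the indices $i$ at which $z_i+d$ is allowed. Retain the $3D$ of them with the smallest $f_i(z_i+d)-f_i(z_i)$, or all of them if there are fewer. This takes $O(L)$ operations in total.

Suppose the minimizer from Lemma 5 uses shift $d$ at an index not retained for $d$. It changes fewer than $3D$ indices, so one of the $3D$ retained indices is unchanged. Moving the shift there keeps the total and the number of changes, and does not raise the cost. Repeating this step gives an optimum that uses only retained pairs $(i,d)$.

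There are at most $6D^2$ retained pairs, and every partial sum of the shifts of this optimum lies in $[-3D^2,3D^2]$. Run a dynamic program over the retained indices, with the accumulated shift as its state and at most one shift per index. It finds an optimum in $O(D^4)$ operations. The codons are then read from the block tables.

*Proof of (b).* Convolve the block functions along a balanced binary tree. At a node with child sequences $U,V$, compute $(i_k,j_k,\lambda_k)$ as in Lemma 3.

Fix $k$. The index $i_k$ minimizes $\breve U(x)-\lambda_kx$, so it lies between the least and greatest minimizers of $U(x)-\lambda_kx$. These are the sums of the $l_i$ and of the $u_i$ over the left child's blocks. The same holds for $j_k$ on the right.

Apply (8) on each side. This gives a $\lambda_k$-anchor whose left total lies in $(i_k-D,i_k]$ and whose right total lies in $(j_k-D,j_k]$. By Lemma 5 with $T=k$, some optimum changes fewer than $3D$ blocks, each by at most $D$. Its left total is therefore within $D+3D^2$ of $i_k$.

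Scanning these $O(D^2)$ splits gives $(U\star V)(k)$ exactly. Each level of the tree has $O(L)$ entries, which proves the bound.

*Proof of (c).* For any position, the probability that a block starts there and has length at least $t$ is at most $(1-\pi)^{t-1}$. Hence

$$\mathbb E\sum_ig_i^4\le L\sum_{t\ge1}t^4(1-\pi)^{t-1}=O(L).$$

This bounds both terms in (a). A union bound gives $\Pr[g\ge t]\le L(1-\pi)^{t-1}$, so $\mathbb E\,g^2=O(\log^2L)$, which bounds (b). ∎

Part (c) covers independent residues drawn from any fixed amino acid composition that includes a separator. The bound $O(L)$ is optimal, since the output has $L$ codons. The algorithms are correct on every protein, and randomness enters only the runtime analysis.

### 3.5 Hard instances

Theorem 1 depends on the precision, and Theorem 2 depends on the block length. This section shows what removing both dependencies would imply.

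The **triple problem** is the following single-output form of min-plus convolution. Given $A_1,A_2,A_3:\{0,\dots,n\}\to\{0,\dots,n\}$ and $0\le K\le3n$, minimize $A_1(i_1)+A_2(i_2)+A_3(i_3)$ subject to $i_1+i_2+i_3=K$.

**Theorem 3.** *Suppose (1) can be minimized exactly in $O(L^\alpha)$ operations, with $\alpha\ge1$, for all proteins and all rational values of $w$, $c_R$, $c_{GC}$ and $\rho_T$ under the standard genetic code. Then the triple problem can be solved in $O(n^{7\alpha/6})$ operations.*

*Proof.* Put $B=\lceil(2n+1)^{1/6}\rceil$. Table 3 assigns to eight amino acids a *plain* codon (longest run 1), a *doubled* codon (longest run 2) and a field $\chi$. We also use Met (AUG, plain) and Trp (UGG, doubled), both with field 0.

**Table 3.** Codons used in the reduction.

| | Ser | Thr | Arg | Ala | Leu | Val | Ile | Gln |
|---|---|---|---|---|---|---|---|---|
| Plain | UCG | ACG | CGC | GCG | CUA | GUA | AUA | CAG |
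| Doubled | UCC | ACC | CGG | GCC | CUU | GUU | AUU | CAA |
| $\chi$ | $1$ | $B$ | $B^2$ | $B^3$ | $B^4$ | $B^5$ | $0$ | $-n-\sum_{r=0}^5B^r$ |

Only for Gln do the two codons differ in GC count. The GC count of a selection from the table is therefore a constant $k_0$ plus the number of plain Gln codons.

*Protein.* For an input sequence $A$ and $1\le i\le n$, write

$$A(i)-A(i-1)+n=\sum_{r=0}^5(m_r-1)B^r,\qquad1\le m_r\le B,$$

and form the word

$$P_i=\mathrm{Ser}^{m_0}\,\mathrm{Thr}^{m_1}\,(\mathrm{Ile\,Arg})^{m_2}\,(\mathrm{Ile\,Ala})^{m_3}\,\mathrm{Ile}\;\mathrm{Leu}^{m_4}\,\mathrm{Val}^{m_5}\,\mathrm{Gln}.$$

The fields in $P_i$ sum to $A(i)-A(i-1)$. Encode $A$ as $\mathrm{Met}\,P_1\cdots P_n\,\mathrm{Trp}$, and concatenate the three encodings. The length is $L=O(nB)=O(n^{7/6})$.

*Coefficients.* Let $c_R=1$ and $\xi=1/(2\sum_p|\chi_p|)$, where $\chi_p$ is the field at position $p$. Set $w=1$ on doubled codons, $w=4+\xi\chi$ on plain codons, and $w=9L$ on all other codons. These values exceed $\log2$, so they arise from frequencies in $(0,1)$ with $c_f=1$. Choose $c_{GC}$ and $\rho_T$ so that $\varphi(k)=9L(k-k_0-K)^2$.

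*Junctions.* Within an encoding, no codon from the table ends with the first letter of the next one:

- Met, Ser, Thr, Arg and Ala end in G or C, and are followed by A or U.
- Ile, Leu and Val end in A or U, and are followed by C or G.
- Gln ends in G or A, and is followed by U.

Write $x_p=1$ for a plain codon and $x_p=0$ for a doubled one. Then

$$R(y_p,y_{p+1})=3(1-x_px_{p+1})=3-\tfrac32(x_p+x_{p+1})+\tfrac32|x_p-x_{p+1}|.$$

The two Trp–Met junctions each cost 3. So every selection from the table has $E\le8L$, and some such selection has GC count $k_0+K$. Every optimum therefore uses only these codons and has exactly $K$ plain Gln codons.

*Optimal selections.* At every position other than Met and Trp, the term $-3x_p$ from the two junctions cancels the term $3x_p$ in $w$. Hence

$$E=\text{const}+\tfrac32\sum_p|x_p-x_{p+1}|+\xi\sum_p\chi_px_p .$$

Each encoding starts plain and ends doubled, so it contains an odd number of switches. Every $K$ can be realized with one switch per encoding. Two extra switches cost 3, while the field term varies by at most $1/2$. In an optimum, the plain codons of each encoding thus form a prefix.

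If this prefix contains $i$ Gln residues, its field sum is at least $A(i)-A(0)$, because all other fields are nonnegative. Equality holds when the prefix is $\mathrm{Met}\,P_1\cdots P_i$. So the three counts of plain Gln codons in an optimum solve the triple problem. ∎

In this construction, an additive error below $\xi$ already forces an exact solution, and $\Delta/\xi$ is polynomial in $L$. Replacing the factor $\Delta/\varepsilon$ in Theorem 1 by a polylogarithm would therefore solve the triple problem in $\tilde O(n^{7/6})$ time. The algorithms known to us for that problem have exponents above 1.9 [8, 9]. Theorem 3 is a reduction and does not give an unconditional lower bound.

## 4 Lessons learned

- **Density does not indicate hardness here.** All long-range couplings in the codon QUBO pass through one integer counter, and the remaining couplings form a chain.
- **The observation in [2] on rank-1 dominance can be made rigorous for chains.** Theorem 1 uses only a bounded number of choices per position, counts that are bounded consecutive integers, and a bounded local spread. It therefore also covers codon-pair scores, position-dependent costs, and Ising chains with any penalty on the magnetization.
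- **Changing the GC target needs no new solve.** One front serves all values of $\rho_T$ and $c_{GC}$.
- **The benchmark leaves little room for a scaling advantage.** At fixed precision or fixed additive error, any solver that writes out its $L$ codons can save at most a polylogarithmic factor in total work. On random proteins it can save at most a constant factor.

## 5 Future work

The algorithms have not been implemented, and no wall-clock advantage over Gurobi is claimed. The logarithmic factors in Theorem 1 are large at biological lengths. The solver of Theorem 2(a) needs no polynomial multiplication and is the natural candidate for a timing study.

It remains open whether Theorem 1 extends to several global counters, such as GC and uridine content together. Secondary structure and the reaction network use case of [2] are outside the scope of these results.

## 6 Conclusions

The codon selection model used in annealing benchmarks is solvable in polynomial time, and far faster than by quadratic dynamic programming. For every protein, the whole trade-off between local cost and GC content can be computed in near-linear time. The result is exact for fixed-precision coefficients and within any fixed additive error for real ones. For real coefficients, an exact optimum can be found in expected linear time on random proteins. These guarantees replace the empirical scaling reported in [2] and give a classical reference for future annealing benchmarks on this problem.
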